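# The 4-canonical map of threefolds of volume greater than 12 or of geometric genus four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a minimal projective threefold of general type and $\varphi_m$ its $m$-canonical map. A *$(1,2)$-surface* is a surface of general type whose minimal model has $K^2=1$ and $p_g=2$. We say that $X$ *has a $(1,2)$-pencil* if it is birationally fibred over a curve by such surfaces. In that case $\varphi_4$ is not birational, by Bombieri [Bo]. Chen and D.-Q. Zhang [CZ08] asked about the converse.

The best previous results that I know are the following.

* Chen and Hu [CH] proved the converse when $p_g\ge5$.
* Without a hypothesis on $p_g$, Di Biagio [DB] proved it for $K_X^3>2\cdot6141^3$. Xu improved this to $K_X^3>30^3=27000$ ([Xu], as quoted in [JL]).
* For $p_g=4$, Chen and Q. Zhang [CZ16] described non-birationality in terms of a double cover of $\mathbb P^3$ and families of genus 2 curves of canonical degree $1$, $6/5$ or $4/3$. They left open whether the last two cases occur.
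* Chen and Ding [CD] proved that $\varphi_m$ is birational for all $m\ge5$ when $K_X^3\ge86$.

Our first theorem lowers both $27000$ and $86$ to $12$.

**Theorem A.** *Suppose $K_X^3>12$, with no assumption on $p_g$.*

1. *The map $\varphi_4$ is non-birational if and only if $X$ has a $(1,2)$-pencil.*
2. *The map $\varphi_m$ is birational for every $m\ge5$.*

Our second theorem is a sharp extension of the Chen–Hu theorem to $p_g=4$.

**Theorem B.** *Suppose that $p_g(X)\ge4$, that $\varphi_4$ is not birational, and that $X$ has no $(1,2)$-pencil. Then $p_g(X)=4$ and one of the following holds.*

1. *$K_X^3=2$ and $\varphi_1$ has degree 2 onto $\mathbb P^3$.*
2. *$K_X^3=8/3$ and $\varphi_1$ maps onto a quadric cone, with general fibre of genus 2 and canonical degree $4/3$.*

*The hypersurfaces $X_{10}\subset\mathbb P(1,1,1,1,5)$ and $X_{18}\subset\mathbb P(1,1,2,3,9)$ realize these cases. Thus the Chen–Hu equivalence holds whenever $p_g\ge4$ and $K_X^3>8/3$, and this volume bound is optimal.*

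I do not claim that $12$ is optimal. The optimal constant in Theorem A(1) lies between $8/3$ and $12$.

**Method.** Theorem A divides into two cases. If all moving surfaces $S$ satisfy $K_X^2\cdot S>2$, we cut down log canonical centres using deficits, as in Helmke [He]. A first attempt either succeeds or produces a curve of small degree. That curve improves the jet count, in the manner of [EKL, Na], and a second attempt succeeds. Otherwise the surfaces of small degree form a pencil. The hardest fibres have $K^2=1$ and $p_g\le1$. For these we combine concavity of restricted volumes with a colength argument inspired by Kollár's appendix to [CCJ].

The proof of Theorem B uses the set-up of [CZ16] and the ruled exceptional divisor of [CH].

## 2. Preliminaries

In Sections 3–6 we replace $X$ by its canonical model, so that $K_X$ is ample. The facts in this section hold on either model.

Let $\pi:Y\to X$ be a resolution, which we replace by higher models when needed. Write $L=\pi^*K_X$ and $K_Y=L+E_\pi$, with $E_\pi\ge0$. We write $D\succeq D'$ if $D-D'$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor. For multiplier ideals $\mathcal J$, Nadel vanishing and generic restriction, see [La].

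### Surfaces

For a smooth surface $S$ of general type, let $P_S$ be the pull-back of the canonical divisor of its minimal model. Thus $\operatorname{vol}(S)=P_S^2$. We use the following standard facts.

* A non-rational curve $C\subset S$ satisfies $K_S\cdot C\ge P_S\cdot C\ge1$.
* If $g(C)\ge2$ and $\operatorname{vol}(S)\ge2$, then $P_S\cdot C\ge2$, by adjunction and the Hodge index theorem.
* If $S$ is not a $(1,2)$-surface, then $|4K_S|$ is birational [Bo], and $P_S\cdot C\ge2$ for every curve through a very general point [CC, Lemma 2.5].
* If $\operatorname{vol}(S)=1$, then $q=0$, $p_g\le2$ and $h^0(2K_S)=2+p_g$ [Bo]. If moreover $p_g=1$, the bicanonical map of the canonical model is a morphism onto $\mathbb P^2$ [Ca].

### Adjunction and extension

Let $\Delta\sim_{\mathbb Q}\lambda K_X$ be effective, with coefficient $1$ along a surface $S$ of general type. Let $\tilde S$ be the minimal resolution of the normalization of $S$. Adjunction gives
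$$(1+\lambda)K_X|_{\tilde S}\sim_{\mathbb Q}K_{\tilde S}+\Theta,\qquad\Theta\ge0.\tag{2.1}$$
Consequently, on any resolution of $S$,
$$L\succeq uS\quad\Longrightarrow\quad L|_S\succeq\tfrac u{u+1}P_S.\tag{2.2}$$
If instead a curve $C$ is an lc centre of $(X,\Delta)$, the pair being lc at its generic point, then subadjunction [FH] gives
$$(1+\lambda)K_X\cdot C\ge2g(C)-2.\tag{2.3}$$

Let $F$ be a general fibre of a fibration $Y\to B$ onto a curve. Kawamata's extension theorem [Ka99, Theorem A] says that
$$H^0(Y,k(K_Y+F))\to H^0(F,kK_F)\quad\text{is surjective for }k\ge2.\tag{2.4}$$
If $g(B)>0$, the fibration descends to $X$ because $X$ has rational singularities. In that case $L|_F\sim_{\mathbb Q}P_F$.

### Very general points

Stratify the Hilbert schemes of $X$ and resolve the universal families. This gives countably many smooth projective families $\mathcal V\to T$ over smooth bases, with maps $\psi:\mathcal V\to X$, such that every subvariety of $X$ is the birational image of a fibre.

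Call $x\in X$ *very general* if it avoids $\operatorname{Sing}X$, the images of the non-dominant $\psi$, and the critical values of the dominant ones. A subvariety $V$ through such a point belongs to a covering family. By the ramification formula, $V$ is of general type and $\operatorname{vol}(V)\ge K_X^{\dim V}\cdot V$.

**Lemma 2.1** (cf. [EKL]). *Let $C$ be a curve through distinct very general points $x,y$. Every effective $\mathbb Q$-Cartier divisor $D$ satisfies*
$$\operatorname{mult}_xD+\operatorname{mult}_yD-2\operatorname{mult}_CD\le D\cdot C.$$

*Proof.* Let $C_0\subset\mathcal V$ be a fibre mapping birationally to $C$. The map $\psi$ is smooth at the generic point of $C_0$, so $\psi^*D$ has multiplicity $k=\operatorname{mult}_CD$ along $C_0$.

Blow up $C_0$. Its normal bundle is trivial, so the exceptional divisor is $C_0\times\mathbb P^N$. A general curve $C'=C_0\times\{\mathrm{pt}\}$ is not contained in the strict transform $D'$ of $\psi^*D$, and $D'\cdot C'=D\cdot C$. At a point of $C'$ over $x$, the multiplicity of $D'$ is at least $\operatorname{mult}_xD-k$. The same holds for $y$. ∎

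## 3. Cutting down centres

Let $W$ be a normal projective variety of dimension $n$ and $A$ an ample $\mathbb Q$-divisor. Let $\Pi$ be a set of one or two smooth points.

An effective $\Delta\sim_{\mathbb Q}\lambda A$ has *cost* $\lambda$. Suppose $(W,\Delta)$ is non-klt at every point of $\Pi$. Call $p\in\Pi$ *active* if the pair is lc at $p$. There is then a minimal lc centre $V_p$ through $p$, and it is normal at $p$ [Ka97]. The *deficit* at an active point is
$$d_p=\operatorname{lct}_p(W,\Delta;\mathfrak m_p)\le n-\operatorname{mult}_p\Delta.$$
It is zero exactly when $V_p=\{p\}$.

Call $\Delta$ *admissible* if it has an active point and all active points have the same $V_p$. This subvariety is the *centre* of $\Delta$. Call $\Delta$ *separating* if its non-klt locus contains $\Pi$ and has a point of $\Pi$ as an isolated point.

On a smooth germ with a klt boundary, the summation formula for multiplier ideals [JM] implies $\operatorname{lct}(\mathfrak a+\mathfrak b)\le\operatorname{lct}(\mathfrak a)+\operatorname{lct}(\mathfrak b)$. Apply this to $(1-\eta)\Delta$ and let $\eta\to0$. Since $\operatorname{lct}_p(\Delta;I_{V_p})=0$, we obtain
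$$\operatorname{lct}_p(\Delta;\mathfrak a+I_{V_p})=\operatorname{lct}_p(\Delta;\mathfrak a).\tag{3.1}$$
In particular, $d_p\le1$ if $V_p$ is a curve, because then $\mathfrak m_p=(h)+I_{V_p}$ for some $h$.

**Lemma 3.1.**

(a) *Suppose $0\le D\sim_{\mathbb Q}A$ has multiplicity $>t>0$ at each point of $\Pi$. Then there is an admissible divisor of cost $\lambda$ with $\lambda t+d_p<n$ at its active points.*

(b) *Let $\Delta$ be admissible, of cost $\lambda$, with centre $V$ of dimension $l>0$. Suppose that numbers $q_p>0$ satisfy*
$$\sum_{p\text{ active}}(\operatorname{mult}_pV)\,q_p^l<A^l\cdot V.$$
*Then there is an admissible $\Delta'\ge\Delta$ of cost $\lambda+c$, with centre properly contained in $V$, whose deficits satisfy $d'_p+cq_p<d_p$.*

(c) *If an admissible divisor of cost $\lambda$ has a point as its centre, there are separating divisors of cost arbitrarily close to $\lambda$.*

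*Proof.* First suppose two active points $x,y$ have different minimal centres, say $V_x\not\subset V_y$. Add a small multiple of an effective divisor $\mathbb Q$-linearly equivalent to $A$ that contains $V_y$ but not $V_x$. Then $y$ ceases to be active, $V_x$ is unchanged, and $d_x$ does not increase. This perturbation preserves strict inequalities, so in (a) and (b) we need not arrange a common centre.

(a) Take $\lambda D$ with $\lambda=\max_{p\in\Pi}\operatorname{lct}_p(D)$.

(b) Choose rational $q'_p>q_p$ that still satisfy the hypothesis. For large divisible $k$, Riemann–Roch on $V$ and Serre vanishing give $h\in H^0(W,kA)$ such that $h|_V\ne0$ and $h\in\mathfrak b_p:=\mathfrak m_p^{kq'_p}+I_V$ at every active $p$.

Put $G=\frac1k\operatorname{div}h$. Let $c>0$ be the maximum of $\operatorname{lct}_p(\Delta;G)$ over the active points, and put $\Delta'=\Delta+cG$. At an active point $p$ of $\Delta'$, the minimal centre lies in $V\cap\operatorname{Supp}G$. Since $\mathfrak b_p$ contains both $h$ and $\mathfrak m_p^{kq'_p}$, formula (3.1) gives
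$$\frac ck+\frac{d'_p}{kq'_p}\le\operatorname{lct}_p(\Delta;\mathfrak b_p)=\frac{d_p}{kq'_p}.$$

(c) There is only one active point $p$. Let $H$ be an average of many general members of $|kA|$ through $p$. Take $(1-\eta')\Delta+\eta H$ with $0<\eta'\ll\eta\ll1$. ∎

The next lemma is a variant of the usual Reider-type criteria.

**Lemma 3.2.** *Let $F$ be a smooth projective surface and $D\equiv A+N$ an integral divisor, where $A$ is a nef and big $\mathbb Q$-divisor and $N\ge0$. Put $U=H^0(\mathcal O_F(K_F+D)\otimes\mathcal J(N))$.*

(a) *Suppose $A\cdot C\ge\xi>0$ for all curves through a very general point. Let $r\in\{1,2\}$ and suppose*
$$A^2>4r,\qquad\sqrt{r/A^2}+r/\xi<1.$$
*Then $U\neq0$ if $r=1$, and $U$ defines a birational map if $r=2$. The second inequality follows from the first when $\xi\ge2r$.*

(b) *If $F$ is of general type and $A\succeq cP_F$ with $c>3$, then $U$ defines a birational map.*

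*Proof.* (a) By Kodaira's lemma we may assume that $A$ is ample, after enlarging $N$ and changing the numbers slightly. Let $\Pi$ consist of $r$ very general points. By Nadel vanishing for $\Delta+N$, it suffices to find a separating $\Delta$ of cost $<1$.

Choose $t>2$ and $0<q<\xi/r$ with $rt^2<A^2$ and $1/t+1/q<1$. Lemma 3.1(a) gives an admissible divisor of cost $<(2-d_p)/t<1$. If its centre is a curve, then $d_p\le1$. Part (b) of that lemma reduces the centre to a point, at a total cost less than
$$(2-d_p)/t+d_p/q\le\max\{2/t,\ 1/t+1/q\}<1.$$
Now apply Lemma 3.1(c).

(b) We may assume $A=cP_F$. By (a), we may assume that $F$ is a $(1,2)$-surface. Work on its canonical model $T$, and measure cost by $K_T$. Let $C_x,C_y\in|K_T|$ pass through general points $x,y$. These curves are irreducible of degree $1$.

If $C_x=C_y$, start with $\Delta=C_x$ and apply Lemma 3.1(b) with $q_p$ close to $1/2$. Otherwise start with $C_x+(1+\eta)C_y$ and take $q_x$ close to $1$. In both cases we get a separating divisor of cost $<c$. Pull it back to $F$ and apply Nadel vanishing. ∎

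## 4. Threefolds without moving surfaces of small degree

**Proposition 4.1.** *Suppose $K_X^3>12$, and $K_X^2\cdot S>2$ for every surface $S$ through a very general point. Then $\varphi_m$ is birational for all $m\ge4$.*

*Proof.* Fix distinct very general points $x,y$, and take $A=K_X$ and $\Pi=\{x,y\}$. If there is a separating $\Delta$ of cost $<3$, then Nadel vanishing for $\pi^*\Delta+(m-1)E_\pi$ shows that $|mK_Y|$ separates $x$ and $y$. Assume that there is no such divisor. Then no admissible divisor of cost $<3$ has a point as its centre.

**Step 1: an obstructing curve.** Suppose $t\ge9/5$ and some effective $D\sim_{\mathbb Q}K_X$ has multiplicity $>t$ at $x$ and $y$. We construct a curve $C$ passing smoothly through $r\in\{1,2\}$ of these points, and numbers $\lambda,d,d',\mu$ with $0<d'\le\min\{d,1\}$, such that
$$\lambda t+d<3,\qquad\mu\in\{1,2\},\qquad d\le3-\mu,\tag{4.1}$$
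$$K_X\cdot C\ge\frac2{1+\lambda},\tag{4.2}$$
$$\lambda+\sqrt\mu\,(d-d')+\frac{rd'}{K_X\cdot C}\ge3.\tag{4.3}$$
Note first that (4.1) gives $\lambda<\frac59(3-d)$. Since $\sqrt2<13/9$, this implies
$$\lambda+\sqrt\mu\,d<23/9.\tag{4.4}$$

Let $\Delta$ be given by Lemma 3.1(a). Its cost $\lambda$ is less than $3$, so its centre is a curve or a surface.

If the centre is a curve $C$, put $\Delta'=\Delta$, $\mu=1$ and $d=d'=\max d_p$. Then (4.2) follows from (2.3).

Suppose the centre is a surface $S$. At each active point put $\mu_p=\operatorname{mult}_pS$. Then $0<d_p\le3-\mu_p$. Since $K_X^2\cdot S>2$, we can apply Lemma 3.1(b) with $q_p=\mu_p^{-1/2}$ to obtain $\Delta'$.

Choose an active point $p$ of $\Delta'$ with $d'_p$ maximal, and put $d'=d'_p$, $d=d_p$, $\mu=\mu_p$. Then (4.1) holds. The cost of $\Delta'$ is less than $\lambda+\sqrt\mu(d-d')<3$, so its centre is a curve $C\subset S$.

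At the generic point of $C$, the surface $S$ is normal and $(X,\Delta)$ is lc. Hence the strict transform $\tilde C$ has coefficient $\theta\in[0,1]$ in the divisor $\Theta$ of (2.1). Also $g(C)\ge2$ and $\operatorname{vol}(S)>2$. Therefore
$$(1+\lambda)K_X\cdot C\ge(1-\theta)K_{\tilde S}\cdot\tilde C+\theta(K_{\tilde S}+\tilde C)\cdot\tilde C\ge2.$$
This proves (4.2).

In both cases let $r$ be the number of active points of $\Delta'$. Apply Lemma 3.1(b) to $\Delta'$, with $q_p$ tending to $K_X\cdot C/r$ from below. The resulting centre is a point, so the resulting cost is at least $3$. This proves (4.3).

**Step 2: improving the multiplicity.** Since $2(9/5)^3<12$, Step 1 applies with $t=9/5$. By (4.3) and (4.4),
$$d'\Bigl(\frac r{K_X\cdot C}-1\Bigr)>\frac49.$$
As $d'\le1$, we get $K_X\cdot C<9r/13<0.7r$. On the other hand, $\lambda<5/3$ and (4.2) give $K_X\cdot C>3/4$. Hence $r=2$. So $C$ passes smoothly through both points and $K_X\cdot C<1.4$.

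For divisible $k$, let $U_j\subset H^0(kK_X)$ be the space of sections vanishing to order at least $j$ at $x$ and $y$. By Lemma 2.1, these sections vanish along $C$ to order at least $j-0.7k$. Their degree $j$ terms at $x$ and $y$ are therefore ternary forms vanishing to that order at the tangent direction of $C$. Thus, for $j=O(k)$,
$$\dim U_j/U_{j+1}\le j^2-\max\{j-0.7k,0\}^2+O(k).$$
It follows that $U_{tk}$ has codimension at most
$$2\bigl(t^3-(t-0.7)^3\bigr)\frac{k^3}6+O(k^2).$$
Since $2(2^3-1.3^3)=11.606<12$, some effective $D\sim_{\mathbb Q}K_X$ has multiplicity $>2$ at both points.

**Step 3: the contradiction.** Apply Step 1 again, with $t=2$. The new numbers satisfy $2\lambda+d<3$, and (4.2) and (4.3) give
$$3\le\lambda+\sqrt\mu\,(d-d')+(1+\lambda)d'.$$
If $\mu=1$, the right side is $\lambda+d+\lambda d'\le2\lambda+d<3$. If $\mu=2$, then $d\le1$, and the right side is at most $\max\{\lambda+\sqrt2d,\ 2\lambda+d\}<3$. Both cases are impossible. ∎

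## 5. Moving surfaces of small degree

In Sections 5 and 6 we assume that $K_X^3>12$ and that some surface $S$ through a very general point has $w:=K_X^2\cdot S\le2$.

**Lemma 5.1.** *On a suitable model there is a fibration $f:Y\to B$ onto a curve whose general fibre $F$ has $L^2\cdot F=w$. Moreover, $L-uF$ is big for some rational $u>4/w$.*

*Proof.* Take a one-parameter covering family of distinct prime divisors on $Y$ with $L^2\cdot S=w$, and let $S$ now be a very general member.

Vanishing on one very general member imposes at most $wk^2/2+O(k)$ conditions on $H^0(kL)$. So for rational $u<K_X^3/(3w)$ and large divisible $k$, some nonzero section vanishes on $ku$ members. Since $L$ is big, $L-uS$ is big for every $u<K_X^3/(3w)$. This argument applies on any model $Y$. We may thus write $L\sim_{\mathbb Q}uS+Z$, with $u>4/w$, $Z\ge0$ and $S\not\subset\operatorname{Supp}Z$.

Suppose the total space of the family has degree $>1$ over $Y$. Then a very general point of $S$ lies on another member $S'$, and hence on a curve $C\subset S\cap S'$. By (2.2),
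$$w\ge uL\cdot S\cdot S'\ge uL\cdot C\ge\frac{u^2}{u+1}\,P_S\cdot C.$$
If $w>1$, then $\operatorname{vol}(S)\ge2$, $P_S\cdot C\ge2$ and $u>2$, so $w>8/3$. If $w\le1$, then $u>4$, so $w>16/5$. Both are absurd. The total space is therefore birational to $Y$, which gives the fibration. ∎

Put $\lambda=1/u<w/4$. By (2.2),
$$L|_F\succeq\frac1{1+\lambda}P_F.\tag{5.1}$$
Suppose $(m-1)K_Y-jF\equiv A+N$, with $A$ nef and big and $N\ge0$. For distinct general fibres $F_1,\dots,F_j$, Nadel vanishing and generic restriction give a surjection
$$H^0\bigl(\mathcal O_Y(mK_Y)\otimes\mathcal J(N)\bigr)\to\bigoplus_{i=1}^jH^0\bigl(\mathcal O_{F_i}(mK_{F_i})\otimes\mathcal J(N|_{F_i})\bigr).\tag{5.2}$$
For $m\ge4$ and $j\le2$ we can take $A=(m-1-j\lambda)L$.

To prove that $\varphi_m$ is birational, it suffices to separate general fibres and to prove birationality on a general fibre. We use Lemma 3.2 with $(j,r)=(2,1)$ for the first task and $(j,r)=(1,2)$ for the second.

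**Fibres with $\operatorname{vol}(F)\ge2$.** Here $w\ge9/8$. Otherwise $\lambda<1/3$, and (5.1) would give $w>2(3/4)^2=9/8$. Put $q=\sqrt{w/2}\in[3/4,1]$, so that $\lambda<q^2/2$. We check the hypotheses for $m=4$; they then hold for larger $m$ as well.

For $j=2$ we have $(A|_F)^2>4w>4$, and we can take $\xi=2(3-2\lambda)/(1+\lambda)>2$.

For $j=1$ we have $(A|_F)^2=2q^2(3-\lambda)^2$ and $\xi=2(3-\lambda)/(1+\lambda)$. The required inequalities become
$$q(3-\lambda)>2,\qquad1/q+2\lambda<2.$$
They hold because $q(3-q^2/2)>2$ and $1/q+q^2\le2$ on $[3/4,1]$. Thus $\varphi_m$ is birational for all $m\ge4$.

**Fibres with $\operatorname{vol}(F)=1$.** Here $w\le1$ and $\lambda<1/4$. Since $(3-2\lambda)/(1+\lambda)>2$, Lemma 3.2(a) shows that $|mK_Y|$ separates general fibres for $m\ge4$. Since $(4-\lambda)/(1+\lambda)>3$, Lemma 3.2(b) shows that $\varphi_m$ is birational for $m\ge5$.

This proves Theorem A(2). For Theorem A(1), it remains to prove the following.

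**Proposition 5.2.** *If $\operatorname{vol}(F)=1$ and $p_g(F)\le1$, then $|4K_Y|$ is birational on $F$.*

## 6. Fibres with $K^2=1$ and $p_g\le1$

We first need a local statement.

**Lemma 6.1.** *Let $(T,p)$ be a smooth or Du Val surface germ and $G\ge0$ a $\mathbb Q$-divisor. If $\mathcal O/\mathcal J(G)\cong\mathbb C[s,t]/(s,t)^2$, then $\mathcal J(\frac32G)\ne\mathcal J(G)$.*

*Proof.* Suppose both ideals equal $J$. We have $\mathfrak m^2\subset J$, so we may work in the completed local ring and consider only divisorial valuations $v$ centred at $p$. Let $A(v)>0$ denote the log discrepancy. Then $h\in\mathcal J(cG)$ if and only if $v(h)+A(v)>c\,v(G)$ for all $v$, where $c=1$ or $3/2$.

For $f\in\mathfrak m\setminus J$, choose $v$ with $v(f)+A(v)\le v(G)$. Then
$$2v(h)>A(v)+3v(f)\quad\text{for all }h\in J.\tag{6.1}$$
Put $\nu=v(\mathfrak m)$. Taking $h\in\mathfrak m^2$ gives
$$4\nu>A(v)+3v(f).\tag{6.2}$$

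If $p$ is smooth or of type $A_n$, some element of $\mathfrak m$ defines an lc pair. So $A(v)\ge\nu$, contradicting (6.2).

Otherwise $T$ is given by $z^2=\Phi(s,t)$, with $\Phi$ of order $3$. Then $v(z)\ge3\nu/2$ for every $v$. By (6.2) we cannot take $f=z$. Hence $z\in J$, and $J=(z)+\mathfrak m^2$.

Take for $f$ a linear factor of maximal multiplicity of the cubic part $\Phi_3$. By (6.1), $v(\Phi)=2v(z)>3v(f)$. By (6.2), the terms of order at least $4$ also have value $>3v(f)$. Hence $v(\Phi_3)>3v(f)$, and some linear factor $\ell$ of $\Phi_3$ has $v(\ell)>v(f)$.

This factor is simple, by the choice of $f$. All linear forms in $s,t$ not proportional to $\ell$ have value $\nu$. Factor $\Phi=\ell'\Phi'$, where $\ell'$ has linear part $\ell$, and put $\mu=v(\ell')$. Then $v(\Phi')=2\nu$, so $v(z)=\nu+\mu/2$. The form $df\wedge d\ell'/z$ generates $\omega_T$, and therefore
$$A(v)\ge v(f)+v(\ell')-v(z)=\mu/2.$$
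Thus $2\min\{v(z),2\nu\}\le3\nu+\mu/2\le3v(f)+A(v)$. This contradicts (6.1). ∎

*Proof of Proposition 5.2.*

**Step 1: restricted volumes.** Let $\tau>4$ be the supremum of those $s$ for which $K_Y-sF$ is big. Take $F$ very general, so that it lies in none of the augmented base loci of these divisors. Put
$$\rho(s)=\operatorname{vol}_{Y|F}(K_Y-sF)^{1/2},\qquad-1\le s<\tau.$$
We have $\rho\le1$, and $\rho(-1)=1$ by (2.4). The function $\rho$ is concave by [ELMNP, Theorem A]. The formula for the derivative of the volume [BFJ, LM] gives
$$K_X^3=3\int_0^\tau\rho(s)^2\,ds.$$

Suppose $\rho(1/3)>17/18$. Then $\operatorname{vol}_{Y|F}(3K_Y-F)>8$. For sufficiently divisible $k$, resolve $|k(3K_Y-F)|$ and let $kA$ be its free part. Restricted volume equals the asymptotic intersection number of the free parts [ELMNP, Theorem B], so we may assume $A^2\cdot F>8$.

Also $A\succeq(3-\lambda)L$, because $3K_Y-F\succeq(3-\lambda)L$ and $L$ is semiample. Hence every curve through a very general point of $F$ has $A$-degree at least $2(3-\lambda)/(1+\lambda)>4$. Now (5.2) and Lemma 3.2(a) finish this case.

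We may therefore assume $\rho(1/3)\le17/18$. If $g(B)>0$, then $\rho(0)=1$. Concavity gives $\rho(s)\le1-s/6$ for $s\ge1/3$, and hence $K_X^3<7$. So $B=\mathbb P^1$.

Concavity and $\rho(-1)=1$ give $\rho(s)\le(23-s)/24$ for $s\ge1/3$. If $\tau\le5$, then
$$K_X^3\le1+24\bigl((17/18)^3-(3/4)^3\bigr)<12.$$
Hence $\tau>5$.

**Step 2: sections that extend.** Choose a rational $b\in(5,\tau)$ and put $\gamma=4/(b+1)<2/3$. Fix a large $k$. On a higher model, write $K_Y+F\sim_{\mathbb Q}A_0+N_0$, where $kA_0$ and $kN_0$ are the free and fixed parts of $|k(K_Y+F)|$. Choose an effective $Z\sim_{\mathbb Q}K_Y-bF$. Then
$$3K_Y-F\sim_{\mathbb Q}(3-\gamma)A_0+N,\qquad N=(3-\gamma)N_0+\gamma Z.$$

Let $\sigma:F\to T$ be the map from a general fibre to its canonical model. Put $G=\gamma\,\sigma_*(Z|_F)\sim_{\mathbb Q}\gamma K_T$. By (2.4), $N_0|_F=K_{F/T}$, so $N|_F=3K_{F/T}+\sigma^*G$.

Let $U\subset H^0(4K_T)$ be the image of $H^0(4K_Y)$, and put $J=\mathcal J(T,G)$. By (5.2) and the birational transformation rule for multiplier ideals,
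$$U\supset H^0(\mathcal O_T(4K_T)\otimes J).\tag{6.3}$$

The divisor $K_T$ is ample and Cartier, and $K_T\cdot\frac32G<1$. So all coefficients of $\frac32G$ are less than $1$. Thus $J$ and $J'=\mathcal J(T,\frac32G)$ define finite schemes $\Xi\subset\Xi'$. Put $R=H^0(2K_T)$. By Nadel vanishing, $R$ surjects onto $H^0(\Xi',2K_T|_{\Xi'})$, and hence also onto $H^0(\Xi,2K_T|_\Xi)$.

**Step 3: reduction to the bicanonical field.** Let $Q\subset H^0(4K_T)$ be the span of the products of two elements of $R$. Some element of $R$ is a unit on $\Xi$, so $Q$ surjects onto $H^0(\Xi,4K_T|_\Xi)$. By (6.3),
$$H^0(4K_T)=U+Q.$$

It suffices to show that the ratios of elements of $U\cap Q$ generate the same field as the ratios of elements of $R$. Indeed, divide the last equality by a nonzero element of $U\cap Q$. It follows that $U$ and $H^0(4K_T)$ define the same field, which is $\mathbb C(T)$ by Bombieri's theorem.

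**Step 4: the case $p_g(F)=1$.** Here $\dim R=3$. If $\Xi$ has length at most $2$, some nonzero $s\in R$ vanishes on it. Then $sR\subset U\cap Q$, and we are done.

Otherwise $\Xi=\Xi'$ has length $3$, and the bicanonical morphism embeds it in $\mathbb P^2$ as a scheme not contained in a line. By Lemma 6.1 it is curvilinear. The conics through such a scheme define a quadratic Cremona transformation. Their pull-backs lie in $U\cap Q$, and we are done again.

**Step 5: the case $p_g(F)=0$.** By Kollár [Ko], the sheaves $R^if_*\omega_Y$ are torsion free and $R^2f_*\omega_Y=\omega_{\mathbb P^1}$. Since $p_g(F)=q(F)=0$, we obtain $\chi(\mathcal O_Y)=1$. Reid's plurigenus formula [Re] gives
$$h^0(2K_Y)\ge\tfrac12K_X^3-3\chi(\mathcal O_Y)>3.$$

Write $f_*\mathcal O(2K_Y)=\mathcal O(n_1)\oplus\mathcal O(n_2)$ with $n_1\ge n_2$. By (2.4), $n_2\ge-2$. If $n_2<0$, then $n_1\ge3$. So in all cases $n_1\ge0$ and $n_1+n_2\ge0$.

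Let $s_1,s_2$ be the basis of $R$ given by the splitting. The bundles $\mathcal O(2n_1)$ and $\mathcal O(n_1+n_2)$ are globally generated and map to $f_*\mathcal O(4K_Y)$. Hence $s_1^2,s_1s_2\in U\cap Q$, as required. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem B

Now $X$ is minimal, $\varphi_4$ is not birational, and there is no $(1,2)$-pencil. By [CH], $p_g=4$.

If $|K_X|$ is composed with a pencil and $p_g=4$, then $\varphi_4$ is non-birational only when the fibres are $(1,2)$-surfaces [CZ16, Corollary 3.3]. So the canonical image $\Sigma\subset\mathbb P^3$ has dimension at least $2$.

Choose $Y$ so that the moving part $|M|$ of $|K_Y|$ is free and the exceptional divisor has simple normal crossings. Write $L\sim_{\mathbb Q}M+Z_Y$ with $Z_Y\ge0$. Let $Y\to B\to\Sigma$ be the Stein factorization and $H$ the pull-back to $B$ of a hyperplane.

Let $S\in|M|$ be general, and let $C$ be a component of its intersection with another general member. Then
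$$M|_S\equiv eC,\qquad L|_S\equiv eC+Z,\qquad Z=Z_Y|_S.$$
Here $e=1$ if $\dim\Sigma=3$, and $e=H^2\ge2$ if $\dim\Sigma=2$. Put $\xi=L\cdot C$. The sequence $M^3,\ LM^2,\ L^2M,\ L^3$ is nondecreasing, and it is log-concave by the Hodge index theorem.

**Step 1: a numerical restriction.** We claim:

> $(\dagger)$ If $2L|_S-C\equiv A+N$ with $A$ nef and big and $N\ge0$, then $A\cdot C\le2$.

We have $K_Y+\lceil2L\rceil+S\le4K_Y$ up to linear equivalence. By Kawamata–Viehweg vanishing, all sections of $K_S+\lceil2L\rceil|_S$ extend to this subsystem. A second application of vanishing shows that their restrictions to $C$ contain a complete system $|K_C+D_C|$ with $\deg D_C\ge A\cdot C$. This system is very ample if $A\cdot C>2$.

Distinct general curves $C$ are also separated. If $\dim\Sigma=3$, the system $|M|$ separates them. If $\dim\Sigma=2$, apply the same vanishing to two curves, using $2L|_S-2C\equiv(2-2/e)L|_S+(2/e)Z$. Thus $A\cdot C>2$ would make $\varphi_4$ birational. This proves $(\dagger)$.

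Taking $A=(2-1/e)L|_S$, we obtain
$$(2-1/e)\xi\le2.$$
If $\dim\Sigma=3$, then $2\ge\xi=LM^2\ge M^3\ge2$. Log-concavity gives $L^3=2$, which is case 1. From now on $\dim\Sigma=2$, so $\xi\le4/3$.

**Step 2: the curve $C$ has genus 2.** Apply (2.1) to $\pi(S)$ with $\lambda=1$. This gives $2L|_{\tilde S}\sim_{\mathbb Q}K_{\tilde S}+\Theta$. Tildes on curves denote their images in $\tilde S$. We have
$$8/3\ge2\xi\ge K_{\tilde S}\cdot\tilde C\ge P_S\cdot C\ge1.$$
Since $K_S\succeq(L+M)|_S$, we get $\operatorname{vol}(S)\ge3e\xi\ge3$. Hence $P_S\cdot C=K_{\tilde S}\cdot\tilde C=2$ and $\xi\ge1$.

The integer $\tilde C^2$ is nonnegative and even. It is at most $4/3$ by the Hodge index theorem, so it is zero. Thus $g(C)=2$, and $S\to\tilde S$ contracts only curves disjoint from $C$. Moreover,
$$\Theta\cdot\tilde C=2\xi-2<1,\qquad E_\pi\cdot C=2-\xi\in(0,1].$$
Choose a $\pi$-exceptional prime divisor $E$ with $E\cdot C>0$.

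**Step 3: the surface $B$ is a quadric.** We first show that a general member of $|H|$ is rational.

Suppose $\pi(E)$ is a point. Choose a component $\Gamma$ of $E\cap S$ with $\Gamma\cdot C>0$. Its coefficient $\theta$ in $\Theta$ is less than $1$, and
$$0=2L\cdot\Gamma\ge(1-\theta)K_{\tilde S}\cdot\tilde\Gamma+\theta\bigl(2p_a(\tilde\Gamma)-2\bigr).$$
The right side is positive unless $\Gamma$ is rational. As $\Gamma$ dominates a general member of $|H|$, that member is rational.

Suppose $\pi(E)$ is a curve. Terminal threefold singularities are isolated, so the discrepancy of $E$ is a positive integer. Therefore it equals $1$, and $\xi=E\cdot C=1$. Thus $E$ is generically the exceptional divisor of the blow-up of $\pi(E)$, and $E\to B$ is birational.

Since $Z_Y\cdot C=1$, a general member of $|K_X|$ has multiplicity at most $1$ along $\pi(E)$. So a general fibre $l$ of $E\to\pi(E)$ has $M\cdot l\le1$. Equality holds because $M|_E$ is big. A general member of $|H|$ is therefore birational to $\pi(E)$.

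If this curve were irrational, the composite $Y\to B\dashrightarrow\pi(E)$ would give a pencil with $L|_F\sim_{\mathbb Q}P_F$. Then $P_F\cdot C=1$, and this would be a $(1,2)$-pencil. So the curve is rational in this case too.

A resolution of $B$ now contains a smooth rational curve of positive self-intersection, and so it is a rational surface. Hence $4=h^0(H)=e+2$. Thus $e=2$ and $B=\Sigma$ is a quadric.

**Step 4: the quadric is singular.** Suppose it is smooth. Then $M\sim F+F'$, where $F,F'$ are pulled back from the two rulings, and $F'|_F\sim C$.

If $\xi>1$, restrict $|K_Y+\lceil2L\rceil+F+F'|$ first to $F$ and then to $C$. By vanishing, the restriction contains $|K_C+D_C|$ with $\deg D_C\ge2\xi>2$. Since $|M|$ separates the curves $C$, the map $\varphi_4$ would be birational. Hence $\xi=1$.

After exchanging the rulings if necessary, $F$ contains a curve $\Gamma$ with $L\cdot\Gamma=0$ and $\Gamma\cdot C>0$. If $\pi(E)$ is a point, take a suitable component of $E\cap F$. If it is a curve, take $\Gamma=l$.

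Apply (2.1) to $\pi(F)$, using the member of $|K_X|$ defined by $F+F'$. We get $2L|_{\tilde F}\sim_{\mathbb Q}K_{\tilde F}+\Theta_F$ with $\Theta_F\ge\tilde C$. Since $F$ is not a $(1,2)$-surface, $P_F\cdot C\ge2=2\xi$. It follows that
$$K_{\tilde F}\cdot\tilde C=P_F\cdot C=K_F\cdot C=2,\qquad\Theta_F\cdot\tilde C=0.$$
So $\Gamma$ is not contracted on the minimal model of $F$, and $\tilde\Gamma$ is not a component of $\Theta_F$. Hence $0=2L\cdot\Gamma\ge\tilde C\cdot\tilde\Gamma>0$, a contradiction.

**Step 5: the volume.** Thus $\Sigma$ is a quadric cone. Its ruling gives a pencil with $L\succeq2F$. By (2.2), $\xi\ge\frac23P_F\cdot C\ge4/3$, so $\xi=4/3$.

We claim that $L\cdot Z=0$. Otherwise some connected component $Z_1$ of the divisor $Z$ has $L\cdot Z_1>0$. We must have $Z_1\cdot C>0$, for otherwise $Z_1$ lies in a fibre and $L\cdot Z_1=Z_1^2\le0$.

Choose a shortest chain $R_0,\dots,R_n$ of components of $Z_1$, consecutive ones meeting, with $L\cdot R_0>0$ and $R_n\cdot C>0$. Then $L\cdot R_i=0$ for $i\ge1$. The curves $R_1,\dots,R_n$ therefore form a connected negative definite configuration, possibly empty. Hence there are rational $c_i>0$ such that $Z'=R_0+\sum c_iR_i$ satisfies $Z'\cdot R_i=0$ for all $i\ge1$.

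For small $\eta>0$, the divisor $A=\frac32L|_S+\eta Z'$ is nef and big. It satisfies
$$A\cdot C>2,\qquad2L|_S-C-A\equiv\tfrac12Z-\eta Z'\ge0.$$
This contradicts $(\dagger)$ and proves the claim.

Consequently $L^2M=LM^2=8/3$. Log-concavity gives $K_X^3=8/3$, which is case 2.

**Step 6: the examples.** The hypersurface $X_{10}$ is the example in [CH].

A general $X=X_{18}\subset\mathbb P(1,1,2,3,9)$ is well formed and quasi-smooth. Its only singularities are two terminal points of type $\frac13(1,1,2)$. We have
$$K_X=\mathcal O_X(2),\qquad K_X^3=\frac{8\cdot18}{54}=\frac83,\qquad p_g=4.$$
Sections of $4K_X=\mathcal O_X(8)$ do not involve the variable of weight $9$. Hence $\varphi_4$ factors through the double cover $X\to\mathbb P(1,1,2,3)$.

The canonical map is the projection to the quadric cone $\mathbb P(1,1,2)$. Its general fibre is a genus 2 curve cut out by forms of degrees $1$ and $2$, so it has canonical degree $4/3$.

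Suppose $X$ had a $(1,2)$-pencil. The canonical curves $C'$ of its fibres would form a covering family of genus 2 curves with $M\cdot C'\le L\cdot C'\le1$. Since $|M|$ is free, this forces $M\cdot C'=0$. Then $C'$ would be a general fibre of $\varphi_1$, of degree $4/3$, a contradiction. ∎

**Remark.** The example $X_{18}$ has the numerical invariants of case (4) of [CZ16, Theorem 1.1]. That case, as stated there, also includes an irreducibility condition on a horizontal curve. We neither use nor assert that condition. In the example, the general fibre of $\varphi_1$ passes through two distinct singular points.
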